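\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{loweragain}{Theorem \ref{thm:lower}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\KL}{KL}

\title{A Colorful Helly Theorem for linear hypergraphs\\ with a dimension-free exponent}
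\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Colorful Helly Theorem from one intersection constraint to many simultaneous ones. Let $\cH$ be a linear $(d+1)$-uniform hypergraph of maximum degree $\Delta$, and attach to each vertex a finite family of convex sets in $\R^d$. Suppose that, however we choose one set from each family, the sets on some edge have a common point. We prove that one of the families can then be pierced by $O_{d,\eps}(\Delta^{7+\eps})$ points.

The exponent does not depend on the dimension, and it cannot be lowered below $1$. The Alon--Kleitman method, combined with the best known weak $\eps$-nets, gives an exponent of about $d$. As an application, we obtain a $(p,q)$-type theorem for partial Steiner systems with a piercing bound of $O_{d,\eps}(p^{8+\eps})$.
\end{abstract}

\section{Introduction}

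Throughout, a \emph{family} is a finite nonempty family of nonempty convex sets in $\R^d$. Its \emph{piercing number} $\tau(\cC)$ is the least size of a set of points that meets all its members. The Colorful Helly Theorem can be stated as follows.

\begin{theorem}[Lov\'asz, see \cite{Bar82}]\label{thm:lovasz}
Let $\cC_1,\ldots,\cC_{d+1}$ be families in $\R^d$ with $\tau(\cC_i)>1$ for all $i$. Then there are $C_i\in\cC_i$ with $C_1\cap\cdots\cap C_{d+1}=\emptyset$.
\end{theorem}

Extensions of this theorem were found by Kalai and Meshulam \cite{KM05}, by Arocha, B\'ar\'any, Bracho, Fabila and Montejano \cite{ABBFM09}, and by Montejano and Karasev \cite{MK11}. Kim and Lew \cite{KL23} unified them. Read in the form of Theorem \ref{thm:lovasz}, their theorem finds several non-intersecting $(d+1)$-tuples inside one colorful choice, all sharing $d$ common members. Here we ask when one can prescribe the non-intersecting tuples in advance.

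Let $\cH$ be a $(d+1)$-uniform hypergraph on a finite vertex set $V$, and let $\cC_v$, $v\in V$, be families in $\R^d$. A choice of sets $C_v\in\cC_v$ is called \emph{$\cH$-empty} if
\[
\bigcap_{v\in e}C_v=\emptyset\qquad\text{for every edge $e$ of $\cH$}.
\]
How large must the piercing numbers $\tau(\cC_v)$ be to guarantee an $\cH$-empty choice?

When $\cH$ is a single edge, Theorem \ref{thm:lovasz} gives the answer. When $\cH$ is complete, the question is a colorful form of the problem of Hadwiger and Debrunner. Recall that a family has the \emph{$(p,q)$-property} if any $p$ of its members include $q$ with a common point. Alon and Kleitman \cite{AK92} proved that for $q\geq d+1$ the piercing numbers of such families are bounded, and the best bound is denoted by $\HD_d(p,q)$.

Their method first finds a fractional transversal and then rounds it with a weak $\eps$-net. Let $f_d(\eps)$ be the least number such that, for every finite multiset of points in $\R^d$, all convex sets containing an $\eps$-fraction of it can be pierced by $f_d(\eps)$ points \cite{ABFK92}. Together with the Local Lemma, the method gives the following bound for every $\cH$.

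\begin{proposition}\label{prop:baseline}
Let $\cH$ have maximum degree at most $\Delta$. If
\[
\tau(\cC_v)>f_d\left(\frac{1}{3(d+1)^2\Delta}\right)\qquad\text{for all } v,
\]
then there is an $\cH$-empty choice.
\end{proposition}

Rubin \cite{Rub21,Rub22} showed that $f_d(\eps)\leq\eps^{-\rho_d-o(1)}$, where $\rho_d=(d+\sqrt{d^2-2d})/2$ for $d\geq5$. So Proposition \ref{prop:baseline} asks for piercing numbers of about $\Delta^{d-1/2}$. For complete hypergraphs this corresponds to the bound $\HD_d(p,d+1)\leq p^{d\rho_d+o(1)}$ of Keller, Smorodinsky and Tardos \cite{KST18}. In the other direction, Keller recently proved the following, and asked whether it is tight.

\begin{theorem}[Keller \cite{Kel26}]\label{thm:keller}
For fixed $d\geq2$ and $p\to\infty$, there are families of compact parallelotopes in $\R^d$ with the $(p,d+1)$-property and piercing number at least $p^{d-o(1)}$.
\end{theorem}

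The gap between the exponents $d$ and $d\rho_d$ comes entirely from the rounding step. It cannot be closed by better weak nets alone, since these need superlinear size for $d\geq3$ \cite{BBZ26}. One would therefore like to know whether the weak net exponent has to be paid at all.

Our main result shows that it does not when $\cH$ is \emph{linear}, that is, when any two edges share at most one vertex.

\begin{theorem}\label{thm:main}
For every $d\geq1$ and $\eps>0$ there is a constant $K=K(d,\eps)$ with the following property. Let $\cH$ be a linear $(d+1)$-uniform hypergraph of maximum degree at most $\Delta$, where $\Delta\geq1$. Let $\cC_v$, $v\in V$, be families in $\R^d$ with $\tau(\cC_v)>K\Delta^{7+\eps}$ for all $v$. Then there is an $\cH$-empty choice.
\end{theorem}

This improves on Proposition \ref{prop:baseline} with Rubin's nets for all $d\geq8$. The bound does not depend on the number of vertices, and nothing is assumed about the complexity of the convex sets. The exponent is optimal up to an absolute constant factor.

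\begin{theorem}\label{thm:lower}
Let $d\geq2$ and $\eps>0$. For arbitrarily large $\Delta$ there are a linear $(d+1)$-uniform hypergraph $\cH$ of maximum degree at most $\Delta$ and a family $\cC$ in $\R^d$ with $\tau(\cC)\geq\Delta^{1-\eps}$, such that there is no $\cH$-empty choice when $\cC_v=\cC$ for all $v$.
\end{theorem}

As a consequence of Theorem \ref{thm:main}, we obtain a piercing theorem in which the complete hypergraph of the $(p,d+1)$-property is replaced by a partial Steiner system.

\begin{corollary}\label{cor:steiner}
Let $\cH$ be a linear $(d+1)$-uniform hypergraph on $\{1,\ldots,p\}$, and let $\cC$ be a family in $\R^d$. Assume that for every sequence $C_1,\ldots,C_p$ of distinct members of $\cC$ there is an edge $e$ with $\bigcap_{i\in e}C_i\neq\emptyset$. Then $\tau(\cC)=O_{d,\eps}(p^{8+\eps})$ for every $\eps>0$.
\end{corollary}

\begin{remark}
The hypothesis of Corollary \ref{cor:steiner} is stronger than the $(p,d+1)$-property. We have not been able to remove the linearity assumption from Theorem \ref{thm:main}, so our results do not improve the bounds on $\HD_d(p,q)$ and do not answer Keller's question. Removing it would give $\HD_d(p,d+1)=p^{\Theta(d)}$; see Section \ref{sec:conclusion}.
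\end{remark}

The proof of Theorem \ref{thm:main} replaces one fine weak net by a bounded number of rounds with very coarse ones. In each round, every vertex of an edge proposes a simple region that is meant to contain its set. If the regions have a common point, a cell of a cutting containing that point is announced, and new regions are proposed. A cutting has about $\theta^{-d}$ cells, and each of the $d+1$ regions meets a typical cell with probability about $\theta$. So the process dies out quickly. The same count with only $d$ regions shows that the other vertices of an edge leave very few possible histories for a given vertex. This is what makes the exponent independent of $d$. The cuttings depend on the proposals and the proposals depend on the cuttings, and we resolve this circularity by Kakutani's theorem.

The paper is arranged as follows. Section \ref{sec:prelims} collects the geometric and probabilistic tools. Section \ref{sec:requests} shows how a family with large piercing number can answer many random requests in a consistent way. We prove Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:apps} contains the proofs of Proposition \ref{prop:baseline}, Corollary \ref{cor:steiner} and Theorem \ref{thm:lower}, and Section \ref{sec:conclusion} lists some open problems.

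\section{Preliminaries}\label{sec:prelims}

Given finitely many families, fix a finite set $P\subset\R^d$ that contains a point of every nonempty intersection of their members. Replacing each member $C$ by $\conv(C\cap P)$ does not change which collections of members intersect, and so it does not change any piercing number. We therefore assume that all members are compact, and that a collection of them intersects exactly when it has a common point in $P$. None of our bounds depends on $|P|$.

\subsection{Regions and cuttings}

A \emph{region of complexity $k$} is a subset of $P$ obtained by Boolean operations from at most $k$ sets of the form $P\cap G$, where $G$ is a halfspace. Let $\cR_k$ be the finite set of all such regions. A region $Z$ \emph{splits} a set $\sigma\subset P$ if $\sigma$ meets both $Z$ and $P\setminus Z$.

We use the Cutting Theorem \cite{CF90} (see also \cite[Section 6.5]{Mat02}) in its weighted form. Given hyperplanes in $\R^d$ with nonnegative weights of total at most $1$, and given $r\geq1$, one can cover $\R^d$ by $O_d(r^d)$ closed, possibly unbounded, simplices so that the hyperplanes meeting the interior of any one simplex have total weight at most $1/r$.

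\begin{lemma}\label{lem:cutting}
There is $c=c(d)\geq1$ such that the following holds for $k\geq1$ and $0<\theta<1$. For every random region $Z\in\cR_k$, there is a partition of $P$ into at most $c(k/\theta)^d$ nonempty cells, each of which is split by $Z$ with probability at most $\theta$.
\end{lemma}
\begin{proof}
For each region, fix at most $k$ defining halfspaces. Since $P$ is finite, we may assume that their boundaries miss $P$. Give each of these boundaries the probability of the region divided by $k$, and apply the Cutting Theorem with $r=k/\theta$. Assign each point of $P$ to one simplex containing it. A region can split the resulting cell only if one of its hyperplanes meets the interior of the simplex. This has probability at most $k/r=\theta$.
\end{proof}

\subsection{Coarse nets with few containers}

We need a weak net with an additional property: each convex set that misses the net lies in one of a few simple regions of small measure. The size of the net may be any fixed power of $1/\theta$. The construction is close to the halfspace containers of Braverman, Kol, Moran and Saxena \cite{BKMS21} and to the weak nets of Moran and Yehudayoff \cite{MY20}. We include the proof.

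\begin{lemma}\label{lem:onestep}
There is $b=b(d)$ such that for every probability measure $\nu$ on $P$ there are a point $z\in\R^d$ and at most $b$ regions of complexity $d$, each of measure at least $1/(2d+2)$, such that every compact convex set missing $z$ is disjoint from one of these regions.
\end{lemma}
\begin{proof}
Let $z$ be a centerpoint of $\nu$. For $u\neq0$ put $G_u=\{x\in P:\,u\cdot(x-z)\geq0\}$, so that $\nu(G_u)\geq1/(d+1)$. The sets $G_u\setminus(G_{u_1}\cap\cdots\cap G_{u_j})$ with $j\leq d$ have VC-dimension bounded in terms of $d$. By the $\eps$-net theorem \cite{HW87}, some $S\subset P$ of size $O_d(1)$ meets all those of measure at least $1/(2d+2)$.

Consider the arrangement formed by the coordinate hyperplanes and the hyperplanes $(s-z)^\perp$, $s\in S\setminus\{z\}$. Its barycentric subdivision is a simplicial fan with $O_d(1)$ cones. To a nonzero cone with generators $u_1,\ldots,u_j$ we assign the region $R=G_{u_1}\cap\cdots\cap G_{u_j}$.

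Let $u$ lie in the relative interior of this cone. Then $R\subset G_u$. For $s\in S$, the sign of $u'\cdot(s-z)$ is constant as $u'$ ranges over the relative interior. Hence $s\in G_u$ implies $s\in R$. So $G_u\setminus R$ misses $S$, and $\nu(R)\geq1/(2d+2)$. Finally, a compact convex set missing $z$ is disjoint from some $G_u$, and hence from the region assigned to the cone containing $u$ in its relative interior.
\end{proof}

\begin{lemma}\label{lem:containers}
There is $\gamma=\gamma(d)\geq1$ such that the following holds for $0<\theta\leq1/2$ and $k=\lceil\gamma\ln(1/\theta)\rceil$. For every probability measure $\mu$ on $P$ there are a set $N\subset\R^d$ and a nonempty list $\cZ\subset\cR_k$, each of size at most $\theta^{-\gamma}$, such that
\begin{itemize}
\item[(i)] $\mu(Z)\leq\theta$ for all $Z\in\cZ$, and
\item[(ii)] for every compact convex set $C$ missing $N$, there is $Z\in\cZ$ with $C\cap P\subset Z$.
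\end{itemize}
\end{lemma}
\begin{proof}
We grow a tree of regions with root $P$. A region $Z$ with $\mu(Z)\leq\theta$ is a leaf. Otherwise, apply Lemma \ref{lem:onestep} to $\mu$ conditioned on $Z$. Add the point $z$ to $N$, and give $Z$ one child $Z\setminus R$ for each region $R$ provided by that lemma. Let $\cZ$ be the set of leaves.

The measure drops by a factor of at least $1-1/(2d+2)$ at each step. So the depth is $O_d(\ln(1/\theta))$, which gives the bounds on the sizes and on the complexity. If $C$ misses $N$ and $C\cap P$ lies in a region that is not a leaf, then it lies in one of its children. This gives (ii).
\end{proof}

\subsection{Entropy, the Local Lemma and fixed points}

We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy, all with natural logarithms. If a probability measure $Q$ is supported on an event $A$, and $R$ is another probability measure, then
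\begin{equation}\label{eq:kl}
\KL(Q\,\|\,R)\geq-\ln R(A)\geq 1-R(A).
\end{equation}

We use the Lov\'asz Local Lemma (see \cite{AS16}) in the following form. Suppose that each of finitely many events is determined by some of a collection of independent random variables, and shares variables with at most $D$ of the events, itself included. If each event has probability at most $1/(3D)$, then with positive probability none occurs.

We also use Kakutani's theorem \cite{Kak41}. If $X$ is a nonempty compact convex subset of a Euclidean space, and $\Phi$ assigns to each point of $X$ a nonempty convex subset of $X$ and has closed graph, then $x\in\Phi(x)$ for some $x\in X$.

\section{Answering random requests}\label{sec:requests}

Fix a family $\cC$ and a real number $s\geq2$. A \emph{request} $\omega$ comes with a set $N(\omega)\subset\R^d$ and a nonempty list $\cZ(\omega)$ of subsets of $P$, each of size at most $s$. We require that for every $C\in\cC$ missing $N(\omega)$, the set $C\cap P$ is contained in a member of $\cZ(\omega)$. The members of $\cZ(\omega)$ are the possible \emph{answers} to $\omega$. A collection of subsets of $P$ is \emph{feasible} if there is $C\in\cC$ such that $C\cap P$ is contained in all of them.

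If $\tau(\cC)>ns$, then any $n$ requests have a feasible collection of answers, since some member of $\cC$ misses all their nets. However, each of these answers may depend on all the requests. We now remove this dependence for independent random requests. The proof is a version of the pinning, or correlation rounding, argument \cite{Mon08,RT12}. Statements of a similar kind appear in the testing of satisfiability \cite{AlSh03,BS24}.

\begin{lemma}\label{lem:pinning}
Let $\pi_1,\ldots,\pi_L$ be finitely supported distributions on requests. Let $m\geq1$ be an integer, and assume that $\tau(\cC)>2m^2Ls$. Then there is a random system $\kappa=(\kappa_{i,\omega})$, where $\kappa_{i,\omega}$ is a distribution on $\cZ(\omega)$, with the following property. Given $\kappa$, draw $\omega_i\sim\pi_i$ and then $Z_i\sim\kappa_{i,\omega_i}$, independently for $i=1,\ldots,L$. Then
\[
\Pr\big(\{Z_1,\ldots,Z_L\}\text{ is not feasible}\big)\leq\frac{2L\ln s}{m}.
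\]
\end{lemma}
\begin{proof}
Let $n=m^2+m$. Draw independent requests $\omega_{j,i}\sim\pi_i$ for $1\leq j\leq n$ and $1\leq i\leq L$. Since $\tau(\cC)>nLs$, some $C\in\cC$ misses all their nets. Choose $C$ as a function of the \emph{set} of requests that were drawn. Let $Z_{j,i}$ be the first member of $\cZ(\omega_{j,i})$ containing $C\cap P$. The law of the array $(\omega_{j,i},Z_{j,i})$ does not change if we permute the entries within one column $i$.

Write $X_j=(\omega_{j,i})_{i\leq L}$ and $Y_j=(Z_{j,i})_{i\leq L}$, and let $\cB_t=(X_j,Y_j)_{j\leq t}$ be the first $t$ rows. For $0\leq t\leq m$ put
\[
g_t=\sum_{i=1}^L H(Z_{t+1,i}\mid\omega_{t+1,i},\cB_t).
\]
Since $0\leq g_t\leq L\ln s$, we can fix $t\in\{0,\ldots,m-1\}$ with $g_t-g_{t+1}\leq(L\ln s)/m$.

Let $\kappa_{i,\omega}$ be the conditional law of $Z_{t+1,i}$ given $\cB_t$ and given $\omega_{t+1,i}=\omega$. If this event has conditional probability zero, choose $\kappa_{i,\omega}$ arbitrarily. Thus $\kappa$ is a function of $\cB_t$. Given $\cB_t$, let $Q$ be the law of row $t+1$, and let $R$ be the law of the independent sample in the statement. Expanding the definition of relative entropy gives
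\begin{equation}\label{eq:expand}
\mathbb{E}\,\KL(Q\,\|\,R)=I(X_{t+1};\cB_t)+g_t-H(Y_{t+1}\mid X_{t+1},\cB_t).
\end{equation}

We first bound the mutual information. The rows $X_1,\ldots,X_n$ are independent, so by symmetry
\[
(n-t)\,I(X_{t+1};\cB_t)\leq I(X_{t+1},\ldots,X_n;\cB_t)\leq H(Y_1,\ldots,Y_t)\leq tL\ln s.
\]
Hence $I(X_{t+1};\cB_t)\leq(L\ln s)/m$.

Next, let $E_i$ consist of all entries of row $t+1$ other than the $i$-th. We apply the chain rule, then swap the entries in rows $t+1$ and $t+2$ of column $i$, and finally condition on the rest of row $t+1$. This gives
\begin{align*}
H(Y_{t+1}\mid X_{t+1},\cB_t)
&\geq\sum_{i=1}^L H(Z_{t+1,i}\mid\omega_{t+1,i},E_i,\cB_t)\\
&=\sum_{i=1}^L H(Z_{t+2,i}\mid\omega_{t+2,i},E_i,\cB_t)\geq g_{t+1}.
\end{align*}
So the right side of \eqref{eq:expand} is at most $(2L\ln s)/m$. The measure $Q$ is supported on rows whose answers are feasible, and the lemma follows from \eqref{eq:kl}.
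\end{proof}

In our application the requests will be selected from short random lists, in a way that we do not control. The next lemma allows for this.

\begin{lemma}\label{lem:answers}
Let $1\leq D\leq\Delta$, $M\geq1$ and $0<\eta<1$, and put
\begin{equation}\label{eq:T}
\lambda=\left\lceil M\ln\frac{2\Delta}{\eta}\right\rceil,\qquad
m=\left\lceil\frac{4\Delta\lambda\ln s}{\eta}\right\rceil,\qquad
T=2m^2\Delta\lambda s.
\end{equation}
For $j=1,\ldots,D$, let $\Omega_j$ be a finite nonempty set of requests with nonnegative weights $w_j$ of total at most $M$. If $\tau(\cC)>T$, then there is a random system of answers $\zeta_j(\omega)\in\cZ(\omega)$, for $j\leq D$ and $\omega\in\Omega_j$, with the following property.

Let $X_j\subset\Omega_j$ be random sets, independent of each other and of $\zeta$, with $\Pr(\omega\in X_j)\leq w_j(\omega)$. Then, with probability at least $1-\eta$, the collection $\{\zeta_j(\omega_j):\,j\in J\}$ is feasible for all $J\subset\{1,\ldots,D\}$ and all choices of $\omega_j\in X_j$.
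\end{lemma}
\begin{proof}
Choose distributions $\pi_j$ on $\Omega_j$ with $w_j\leq M\pi_j$. Apply Lemma \ref{lem:pinning} with $L=D\lambda$, using $\lambda$ copies of each $\pi_j$. Let $V_j$ be the set of sampled answers in the $\lambda$ positions belonging to $j$. Then $V_1\cup\cdots\cup V_D$ is feasible with probability at least $1-\eta/2$.

Let $\bar\kappa_{j,\omega}$ be the average of $\kappa_{i,\omega}$ over the $\lambda$ positions $i$ belonging to $j$. Given $\kappa$, draw all the answers $\zeta_j(\omega)\sim\bar\kappa_{j,\omega}$ independently. Put $U_j=\{\zeta_j(\omega):\,\omega\in X_j\}$. We now condition on $\kappa$, after which $U_1,\ldots,U_D,V_1,\ldots,V_D$ are independent.

Call a sequence $(S_1,\ldots,S_D)$ of collections of subsets of $P$ \emph{bad} if one can take at most one member from each $S_j$ and obtain a collection that is not feasible. We compare $(U_1,\ldots,U_D)$ with $(V_1,\ldots,V_D)$ by changing one term at a time.

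Fix all terms but the $j$-th. Either the sequence is bad regardless of $S_j$, or there is a collection $\mathcal{A}$ such that it is bad exactly when $S_j$ meets $\mathcal{A}$. In the second case, put
\[
q=\sum_{\omega}\pi_j(\omega)\,\bar\kappa_{j,\omega}(\mathcal{A}),\qquad y=\min\{1,Mq\}.
\]
By the union bound, $U_j$ meets $\mathcal{A}$ with probability at most $y$. The $\lambda$ answers forming $V_j$ are independent, and their probabilities of lying in $\mathcal{A}$ sum to $\lambda q$. So $V_j$ meets $\mathcal{A}$ with probability at least
\[
1-\exp(-\lambda q)\geq1-\exp(-\lambda y/M)\geq y\big(1-\exp(-\lambda/M)\big)\geq y-\frac{\eta}{2\Delta},
\]
where the middle inequality holds by concavity.

Summing over $j$ and averaging over $\kappa$, we get
\[
\Pr\big((U_1,\ldots,U_D)\text{ is bad}\big)\leq\Pr\big((V_1,\ldots,V_D)\text{ is bad}\big)+\frac{\eta}{2}\leq\eta.\qedhere
\]
\end{proof}

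\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{mainagain}
For every $d\geq1$ and $\eps>0$ there is a constant $K=K(d,\eps)$ with the following property. Let $\cH$ be a linear $(d+1)$-uniform hypergraph of maximum degree at most $\Delta$, where $\Delta\geq1$. Let $\cC_v$, $v\in V$, be families in $\R^d$ with $\tau(\cC_v)>K\Delta^{7+\eps}$ for all $v$. Then there is an $\cH$-empty choice.
\end{mainagain}

The proof takes up this section. We may discard isolated vertices. Since $\Delta$ is only an upper bound on the degrees and $K$ may be enlarged, we may also assume that $\Delta$ is large in terms of $d$ and $\eps$.

Let $c$ and $\gamma$ be the constants of Lemmas \ref{lem:cutting} and \ref{lem:containers}. Put
\begin{gather*}
h=\lceil6\gamma/\eps\rceil,\qquad \theta=\Delta^{-3/h},\qquad k=\lceil\gamma\ln(1/\theta)\rceil,\qquad s=\theta^{-\gamma},\\
t=c(k/\theta)^d,\qquad \Gamma=c\big((h+1)k\big)^d,\\
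M=h(d+1)^d\,\Gamma^h+1,\qquad \eta=\frac{1}{3(d+2)^2\Delta^2}.
\end{gather*}
Here $h$ is a constant, $s\leq\Delta^{\eps/2}$, and $k$, $\Gamma$ and $M$ are bounded by fixed powers of $\ln\Delta$. The number $T$ in \eqref{eq:T} is therefore at most $\Delta^{7+\eps/2+o(1)}$. So for large $\Delta$ we have
\begin{equation}\label{eq:parameters}
\tau(\cC_v)>T\ \text{ for all } v,\qquad\text{and}\qquad (d+1)^{d+1}\big((h+1)\theta\Gamma\big)^h\leq\eta.
\end{equation}
The second inequality holds because $\theta^h=\Delta^{-3}$.

\subsection{Histories and rules}

A \emph{history} is a sequence $\omega=(\sigma_1,\ldots,\sigma_\ell)$ of nonempty subsets of $P$, of length $|\omega|=\ell$ with $0\leq\ell\leq h$. We write $\omega|_i$ for its first $i$ terms, and $\cT$ for the set of histories of length less than $h$.

A \emph{rule} is a map $\zeta:\cT\to\cR_k$. It \emph{follows} $\omega$ if $\zeta(\omega|_{i-1})$ meets $\sigma_i$ for all $1\leq i\leq\ell$. A \emph{plan} assigns to each $\omega\in\cT$ a partition $\Pi_\omega$ of $P$ into at most $t$ nonempty cells. It \emph{offers} $\omega$ if $\sigma_i$ is a cell of $\Pi_{\omega|_{i-1}}$ for all $1\leq i\leq\ell$.

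Suppose that each edge $e$ has a plan $(\Pi_{e,\omega})$, and that each vertex $v$ has a rule $\zeta_{v,e}$ for every edge $e$ containing it. We say that $e$ \emph{survives} if some history of length $h$ is offered by its plan and followed by all the rules $\zeta_{v,e}$, $v\in e$.

For $v\in e$, let $X_{v,e}$ be the set of $\omega\in\cT$ that are offered by the plan of $e$ and followed by $\zeta_{u,e}$ for all $u\in e\setminus\{v\}$. We say that $v$ \emph{fails} if one can choose at most one history $\omega_e\in X_{v,e}$ for each $e\ni v$ so that the regions $\zeta_{v,e}(\omega_e)$ are not feasible for $\cC_v$.

\begin{lemma}\label{lem:success}
If no edge survives and no vertex fails, then there is an $\cH$-empty choice.
\end{lemma}
\begin{proof}
For each edge $e$, let $\omega_e$ be a longest history that is offered by its plan and followed by all of its $d+1$ rules. The empty history has these properties, and $|\omega_e|<h$ since $e$ does not survive. We have
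\[
\bigcap_{v\in e}\zeta_{v,e}(\omega_e)=\emptyset,
\]
since otherwise we could extend $\omega_e$ by the cell of $\Pi_{e,\omega_e}$ containing a common point.

Note that $\omega_e\in X_{v,e}$ for every $v\in e$. As $v$ does not fail, there is $C_v\in\cC_v$ with $C_v\cap P\subset\zeta_{v,e}(\omega_e)$ for all $e\ni v$. The sets chosen on an edge then have no common point in $P$, and hence no common point at all.
\end{proof}

\subsection{Balanced profiles}

A \emph{profile} consists of a distribution $x_v$ on tuples of rules $(\zeta_{v,e})_{e\ni v}$ for each vertex $v$, and a distribution $y_{e,\omega}$ on partitions of $P$ into at most $t$ nonempty cells for each edge $e$ and each $\omega\in\cT$. The profiles form a finite product of simplices. Given a profile, we draw independently from all these distributions. Define
\begin{align*}
r_e(\omega)&=\Pr(\text{the plan of $e$ offers }\omega),\\
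a_e(\omega)&=\sum_{v\in e}\Pr(\zeta_{v,e}\text{ follows }\omega),\\
w_e(\omega)&=r_e(\omega)\,a_e(\omega)^d.
\end{align*}
By independence,
\begin{equation}\label{eq:domination}
\Pr(\omega\in X_{v,e})\leq w_e(\omega)\qquad\text{and}\qquad
\Pr(e\text{ survives})\leq\sum_{|\omega|=h}w_e(\omega)\,a_e(\omega).
\end{equation}

Fix a point $z(\sigma)\in\sigma$ for each nonempty $\sigma\subset P$. For a history $\omega$ of length $i$ and for $i<\ell\leq h$, define a measure $\mu_{e,\omega,\ell}$ on $P$ as follows. Each extension $\omega'=(\sigma_1,\ldots,\sigma_\ell)$ of $\omega$ of length $\ell$ contributes mass $w_e(\omega')$ at the point $z(\sigma_{i+1})$.

We call a profile \emph{balanced} if it satisfies the following three conditions.
\begin{itemize}
\item[(B1)] Every cell $\sigma$ of every partition in the support of $y_{e,\omega}$ satisfies
\[
\sum_{v\in e}\Pr\big(\zeta_{v,e}\text{ follows $\omega$ and $\zeta_{v,e}(\omega)$ splits }\sigma\big)\leq\theta\,a_e(\omega).
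\]
\item[(B2)] Every tuple of rules in the support of $x_v$ satisfies
\[
\mu_{e,\omega,\ell}\big(\zeta_{v,e}(\omega)\big)\leq h\theta\,\mu_{e,\omega,\ell}(P)
\]
for all $e\ni v$, all $\omega\in\cT$ and all $\ell$ with $|\omega|<\ell\leq h$.
\item[(B3)] For every vertex $v$, if $\sum_{\omega\in\cT}w_e(\omega)<M$ for all $e\ni v$, then $\Pr(v\text{ fails})\leq\eta$.
\end{itemize}

\begin{lemma}\label{lem:balanced}
There is a balanced profile.
\end{lemma}
\begin{proof}
Given a profile $(x,y)$, let $\Phi(x,y)$ be the set of profiles $(x',y')$ with the following properties.
\begin{itemize}
\item The partitions in the support of $y'_{e,\omega}$ satisfy the inequalities of (B1), with the probabilities computed from $x$.
\item The tuples in the support of $x'_v$ satisfy the inequalities of (B2), with the measures computed from $(x,y)$.
\item For each $v$, either the weights computed from $(x,y)$ satisfy $\sum_{\omega\in\cT}w_e(\omega)\geq M$ for some $e\ni v$, or $v$ fails with probability at most $\eta$ in the profile obtained from $(x,y)$ by replacing $x_v$ alone by $x'_v$.
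\end{itemize}
A fixed point of $\Phi$ is balanced, so we verify the hypotheses of Kakutani's theorem.

The first two properties only restrict supports, and the failure probability in the third is linear in $x'_v$. So $\Phi(x,y)$ is convex. All the inequalities are non-strict and involve continuous functions. Also, an element in the support of a limit of distributions lies in the support of all but finitely many of them. So $\Phi$ has closed graph. It remains to show that $\Phi(x,y)$ is nonempty.

If $a_e(\omega)=0$, then any $y'_{e,\omega}$ will do. Otherwise, apply Lemma \ref{lem:cutting} to the random region that equals $Z$ with probability
\[
\frac{1}{a_e(\omega)}\sum_{v\in e}\Pr\big(\zeta_{v,e}\text{ follows $\omega$ and }\zeta_{v,e}(\omega)=Z\big),
\]
and let $y'_{e,\omega}$ be concentrated on the resulting partition.

Now fix $v$. For $e\ni v$ and $\omega\in\cT$, normalize those measures $\mu_{e,\omega,\ell}$ that are nonzero and let $\mu$ be their average. If there are none, let $\mu$ be any probability measure on $P$. Lemma \ref{lem:containers}, applied to $\mu$, gives a net and a list of size at most $s$. We use them to regard $(e,\omega)$ as a request for the family $\cC_v$. Since at most $h$ measures were averaged, every answer to this request satisfies the inequalities of (B2).

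If some $e\ni v$ has $\sum_{\omega\in\cT}w_e(\omega)\geq M$, then any system of answers defines a suitable $x'_v$. Otherwise, by \eqref{eq:parameters} we can apply Lemma \ref{lem:answers} to $\cC_v$, with one index for each edge $e\ni v$ and with the weights $w_e$. Let $x'_v$ be the law of the resulting answers.

The set $X_{v,e}$ is determined by the plan of $e$ and by the rules of the vertices in $e\setminus\{v\}$. Since $\cH$ is linear, the sets $e\setminus\{v\}$, $e\ni v$, are pairwise disjoint. Hence the sets $X_{v,e}$, $e\ni v$, are independent of each other and of the rules of $v$. By \eqref{eq:domination} and Lemma \ref{lem:answers}, the vertex $v$ fails with probability at most $\eta$.
\end{proof}

The next lemma shows that in a balanced profile the assumption in (B3) always holds.

\begin{lemma}\label{lem:decay}
In a balanced profile, every edge $e$ satisfies
\[
\sum_{\omega\in\cT}w_e(\omega)<M\qquad\text{and}\qquad\Pr(e\text{ survives})\leq\eta.
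\]
\end{lemma}
\begin{proof}
We omit the index $e$. Fix $0\leq\ell\leq h$, and put
\[
W_\ell=\sum_{|\omega|=\ell}r(\omega)a(\omega)^d,\qquad
A_\ell=\sum_{|\omega|=\ell}r(\omega)a(\omega)^{d+1}.
\]
For $0\leq i\leq\ell$ let
\[
F_i=\sum_{|\omega|=\ell}w(\omega)\,a(\omega|_i).
\]
Every rule follows the empty history, so $F_0=(d+1)W_\ell$. Also $F_\ell=A_\ell$.

We claim that $F_{i+1}\leq(h+1)\theta F_i$ for $0\leq i<\ell$. Let $\omega=(\sigma_1,\ldots,\sigma_\ell)$. A rule $\zeta$ that follows $\omega|_{i+1}$ also follows $\omega|_i$. Moreover, the region $\zeta(\omega|_i)$ either splits $\sigma_{i+1}$ or contains $z(\sigma_{i+1})$. We bound the contributions of these two cases to $F_{i+1}$.

If $w(\omega)>0$, then $r(\omega)>0$, so $\sigma_{i+1}$ is a cell of a partition in the support of $y_{\omega|_i}$. By (B1), the first case contributes at most $\theta F_i$.

For the second case, group the histories $\omega$ by their prefix $\alpha=\omega|_i$. By (B2), the contribution is
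\[
\sum_{|\alpha|=i}\ \sum_{v\in e}\mathbb{E}\Big[\mathbf{1}_{\{\zeta_v\text{ follows }\alpha\}}\,\mu_{\alpha,\ell}\big(\zeta_v(\alpha)\big)\Big]
\leq h\theta\sum_{|\alpha|=i}a(\alpha)\,\mu_{\alpha,\ell}(P)=h\theta F_i.
\]
This proves the claim. It follows that
\begin{equation}\label{eq:AW}
A_\ell\leq(d+1)\big((h+1)\theta\big)^\ell\,W_\ell.
\end{equation}

A plan offers at most $t^\ell$ histories of length $\ell$, so $\sum_{|\omega|=\ell}r(\omega)\leq t^\ell$. By H\"older's inequality and \eqref{eq:AW},
\[
W_\ell^{d+1}\leq t^\ell A_\ell^d\leq(d+1)^d\Big(t\big((h+1)\theta\big)^d\Big)^\ell\,W_\ell^d=(d+1)^d\,\Gamma^\ell\,W_\ell^d.
\]
Thus $W_\ell\leq(d+1)^d\Gamma^\ell$. Summing over $\ell<h$ gives the first assertion. By \eqref{eq:domination}, \eqref{eq:AW} and \eqref{eq:parameters}, we also get
\[
\Pr(e\text{ survives})\leq A_h\leq(d+1)^{d+1}\big((h+1)\theta\Gamma\big)^h\leq\eta.\qedhere
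\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Draw rules and plans from a balanced profile. By Lemma \ref{lem:decay} and (B3), each of the events ``$e$ survives'' and ``$v$ fails'' has probability at most $\eta$.

We regard the tuple of rules of each vertex as one random variable, and the plan of each edge as another. These variables are independent. The event ``$e$ survives'' depends on $d+2$ of them. The event ``$v$ fails'' depends on the variables of $v$, of its neighbors and of its edges, so on at most $1+d\Delta+\Delta\leq(d+2)\Delta$ of them. Likewise, each variable is involved in at most $(d+2)\Delta$ events. So each event shares variables with at most $(d+2)^2\Delta^2=1/(3\eta)$ events.

By the Local Lemma, with positive probability no edge survives and no vertex fails. Lemma \ref{lem:success} now gives an $\cH$-empty choice.
\end{proof}

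\section{Piercing bounds}\label{sec:apps}

\subsection{General hypergraphs and partial Steiner systems}

We use the following standard fact (see \cite[Section 8.1]{Mat02}). If finitely many compact convex sets in $\R^d$ intersect, then the lexicographic minimum of their intersection is also the lexicographic minimum of the intersection of at most $d$ of them.

\begin{proof}[Proof of Proposition \ref{prop:baseline}]
Put $\delta=1/(3(d+1)^2\Delta)$. Since $\tau(\cC_v)>f_d(\delta)$, no probability measure on $P$ gives mass more than $\delta$ to every member of $\cC_v$. By the minimax theorem, there is a random $C_v\in\cC_v$ that contains any given point with probability at most $\delta$. Choose these sets independently.

If the sets on an edge intersect, then one of them contains the lexicographic minimum of the intersection of the other $d$. This has probability at most $(d+1)\delta$. Each edge meets at most $(d+1)\Delta$ edges, so the Local Lemma applies.
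\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:steiner}]
Let $n=\lfloor Kp^{7+\eps}\rfloor+1$, and suppose that $\tau(\cC)\geq pn$. Adding one set to a family raises its piercing number by at most one, and the piercing number is subadditive. So we can successively remove from $\cC$ pairwise disjoint subfamilies $\cC_1,\ldots,\cC_p$, each of piercing number exactly $n$. The degrees of $\cH$ are at most $p$, so Theorem \ref{thm:main} gives an $\cH$-empty choice from these subfamilies. Its members are distinct, which contradicts the hypothesis.
\end{proof}

\subsection{The lower bound}

\begin{loweragain}
Let $d\geq2$ and $\eps>0$. For arbitrarily large $\Delta$ there are a linear $(d+1)$-uniform hypergraph $\cH$ of maximum degree at most $\Delta$ and a family $\cC$ in $\R^d$ with $\tau(\cC)\geq\Delta^{1-\eps}$, such that there is no $\cH$-empty choice when $\cC_v=\cC$ for all $v$.
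\end{loweragain}
\begin{proof}
Let $p$ be large, and let $\cF$ be the family from Theorem \ref{thm:keller}. We first pass to a subfamily of polynomial size.

Parallelotopes in $\R^d$ have bounded VC-dimension. By the $\eps$-net theorem, the fractional piercing number of $\cF$ is therefore also at least $p^{d-o(1)}$. By duality, there is a random member of $\cF$ that contains any given point with probability at most $\delta\leq p^{-d+o(1)}$.

Take $m=p^d$ independent samples, and let $R=\max\{6\delta m,(d+2)\log_2m\}=p^{o(1)}$. Fix at most $d$ of the samples, and suppose that they intersect. By Chernoff's bound, the lexicographic minimum of their intersection lies in at least $R$ further samples with probability at most $2^{-R}$. There are at most $m^{d+1}$ ways to fix the samples. So, with positive probability, no point lies in more than $d+R$ samples. The sampled sets then form a subfamily $\cC$ with $|\cC|\leq m$ and $\tau(\cC)\geq p^{d-o(1)}$.

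Now let $V$ be a set of $n$ vertices, where $n$ is large in terms of $p$, and consider any map $V\to\cC$. Among any $d(p-1)+1$ vertices, either $d+1$ receive the same set or $p$ receive distinct sets. In both cases, some $d+1$ of them receive sets with a common point. We call such a $(d+1)$-tuple of vertices \emph{intersecting}. By de Caen's bound on Tur\'an numbers \cite{dC83}, at least a fraction $\beta=c_dp^{-d}$ of all $(d+1)$-tuples are intersecting, where $c_d>0$ depends only on $d$.

Put $D=\lceil(16/\beta)\ln(2m)\rceil$ and $\Delta=4(d+1)D$, and choose $nD$ edges uniformly and independently. For a fixed map, the probability that fewer than $\beta nD/2$ of them are intersecting is at most $\exp(-\beta nD/8)\leq(2m)^{-2n}$. So, with probability tending to $1$ as $n\to\infty$, all of the at most $m^n$ maps have at least $\beta nD/2$ intersecting edges.

Delete every edge that shares two vertices with another edge or contains a vertex of degree more than $\Delta$. The expected number of deleted edges is at most $O_d(D^2)+(d+1)nD\exp(-D)$. For large $p$ and $n$ this is less than $\beta nD/8$. So, with positive probability, the remaining hypergraph $\cH$ still has an intersecting edge for every map. It is linear, and its maximum degree is at most $\Delta$. Since $\Delta=p^{d+o(1)}$, we have $\tau(\cC)\geq\Delta^{1-\eps}$ for large $p$.
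\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Linearity was used only once, in the proof of Lemma \ref{lem:balanced}, to make the sets $X_{v,e}$ at a vertex $v$ independent. When two edges share a second vertex, the requests they generate are correlated, and Lemma \ref{lem:answers} no longer applies. We nevertheless expect the conclusion to survive.

\begin{conjecture}\label{conj:general}
There is an absolute constant $B$ such that the following holds for every $(d+1)$-uniform hypergraph $\cH$ of maximum degree at most $\Delta$. If $\tau(\cC_v)>K(d)\Delta^B$ for all $v$, then there is an $\cH$-empty choice.
\end{conjecture}

Applied to the complete hypergraph on $p$ vertices, as in the proof of Corollary \ref{cor:steiner}, the conjecture gives $\HD_d(p,d+1)=O_d(p^{Bd+1})$. Keller's lower bound would then be tight up to a constant factor in the exponent. For linear hypergraphs, Theorems \ref{thm:main} and \ref{thm:lower} place the best exponent between $1$ and $7$, and we do not know its value.

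Theorem \ref{thm:lovasz} and its extensions in \cite{KM05,KL23} hold for $d$-collapsible complexes. Our proof uses more of the geometry, namely the cuttings of Lemma \ref{lem:cutting} and the short lists of Lemma \ref{lem:containers}. We do not know whether Theorem \ref{thm:main} extends to $d$-collapsible or $d$-Leray complexes, with the piercing number of a color class replaced by the least number of faces that cover it.

\end{document}
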